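\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{As}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Resonance widths at a tangential crossing]{A short proof of the
resonance asymptotics\\ at a tangential crossing energy-level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take two weakly coupled semiclassical Schr\"odinger operators on the line
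whose potentials meet at a common turning point with contact order $n$.
Assal, Fujii\'e and Higuchi expressed the widths of the resonances near the
crossing energy through a generalized Airy function. We derive their theorem
from one scalar first order equation, satisfied by a resonant state in the
momentum variable. No solution of the system and no transfer matrix is
constructed. The argument is the same for all $n$, improves the remainder for
$n\ge2$, and restores a factor $1/2$ in the leading coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Consider, for small $h>0$, the operator on $L^2(\R;\C^2)$
\begin{equation}\label{P}
P=\begin{pmatrix}P_1&hU\\ hU^*&P_2\end{pmatrix},\qquad
P_j=(hD_x)^2+V_j(x),\qquad U=r_0(x)+ir_1(x)hD_x,
\end{equation}
where $D_x=-i\,d/dx$ and $V_1,V_2,r_0,r_1$ are real. It is a standard model
of molecular predissociation. Put $p_j=\xi^2+V_j(x)$ and
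$\Gamma_j=p_j^{-1}(0)$. If $\Gamma_1$ is a closed orbit and $\Gamma_2$
escapes to infinity, the coupling turns the eigenvalues of $P_1$ near $0$
into resonances of $P$. The problem is to find their imaginary parts.

The answer depends on how the two curves meet. The widths are exponentially
small for disjoint curves \cite{Ba,As}. Crossings away from turning points
are treated in \cite{FMW3,AFH1}, and a transversal crossing of the potentials
at a turning point in \cite{FMW1,FMW2}. Assal, Fujii\'e and Higuchi
\cite{AFH2} allowed a contact of any order $n$ at the turning point, and found
widths of order $h^{1+2/(2n+1)}$ whose profile is a generalized Airy function.
They build exact solutions of the system by successive approximation, match
them to get a microlocal transfer matrix, and evaluate an integral of two Airy
functions, separately for $n=1$ and $n\ge2$. To pass from the transfer matrix
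to the resonances they appeal to the monodromy and pseudo-resonance analysis
of \cite{AFH1}. Higuchi, Louatron and Taira \cite{HLT} later obtained the
transfer matrix at the crossing energy itself from a microlocal normal form.
Their work replaces the local part of the argument, but not the passage to
resonances.

This article gives a direct proof of the main theorem of \cite{AFH2}. We take
an arbitrary resonant state $w=(w_1,w_2)$ and estimate it. Near the crossing
both energy curves are graphs $x=X_j(\xi)$, so after a Fourier transform there
is no turning point, and the amplitudes $a_j$ of $w_j$ satisfy, up to small
terms,
\[
a_2'(\xi)=i\beta(\xi)e^{i\Phi(\xi)/h}a_1(\xi),\qquad
\Phi'=X_2-X_1\approx\mathrm{const}\cdot(E-\xi^2)^n .
\]
Integrating this equation produces the generalized Airy function at once.
Pairing the first line of the system with an eigenfunction of $P_1$ locates
the resonance, and pairing it with $w_1$ gives the width. Existence and
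uniqueness of the resonances follow by switching the coupling off. Besides the
definition of resonances, we quote only the symbolic calculus, the scalar
Bohr--Sommerfeld rule and the scalar propagation estimate.

Several ingredients have earlier sources. The momentum representation is
classical for linear potentials (see \cite{Ch}). In the present setting it
appears in \cite{HLT}, as does a reduction to first order equations with an
oscillating coupling. Factorizing the symbol to obtain a first order equation
for an $\ord(h)$ quasimode is a standard device, used for instance in
\cite{KTZ}. Reading the width from the outgoing amplitude, and counting
resonances by perturbation theory, both occur in \cite{AFH1}. Our observation
is that the factorization modulo $\ord(h^2)$, applied to the resonant state
itself, is already accurate enough for the whole theorem.

The results are stated in Section \ref{S2}. Section \ref{S3} contains the
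estimate of resonant states, and Section \ref{S4} counts the resonances.
Appendix \ref{A} treats the oscillatory integral, and Appendix \ref{B}
collects the standard facts that we use.

\section{Assumptions and results}\label{S2}

The hypotheses are those of \cite{AFH2}. We write
$\langle t\rangle=(1+t^2)^{1/2}$.

\begin{As}\label{H1}
For some $\delta_0>0$, the functions $V_1,V_2,r_0,r_1$ are bounded and
holomorphic in $\Sigma=\{|\im x|<\delta_0\langle\re x\rangle\}$ and real on
$\R$. Each $V_j$ tends to a limit $V_j^\pm\ne0$ as $\re x\to\pm\infty$ in
$\Sigma$.
\end{As}

Let $\omega\in C^\infty(\R;[0,1])$ be even and non-decreasing on $\R_+$, with
$\omega^{-1}(0)=[-1,1]$ and $\omega=1$ outside $[-2,2]$. Put
\begin{equation}\label{dist}
F(x)=x\,\omega(x/M),\qquad \zeta(x)=x+i\theta F(x),
\end{equation}
with $\theta>0$ small and $M$ large, fixed as in Lemma \ref{char}. Replacing
$x$ by $\zeta(x)$ and $D_x$ by $\zeta'(x)^{-1}D_x$ in $P$ and $P_j$ gives
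operators $P^\theta$ and $P_j^\theta$ with domain $H^2$. Near $0$, the set
$\Res(P)$ of resonances is the set of eigenvalues of $P^\theta$; see (B3) in
Appendix \ref{B}.

\begin{As}\label{H2}
For some $b_0<0$, the analytic functions $V_1(x)/(x(x-b_0))$ and $V_2(x)/x$
are positive on $\R$. Moreover $V_2<V_1$ on $(-\infty,0)$, and $V_1-V_2$
vanishes at $0$ to a finite order $n\ge1$.
\end{As}

Thus $V_j'(0)>0$ and $\Gamma_1\cap\Gamma_2=\{(0,0)\}$. For small real $E$ put
$\Gamma_j(E)=p_j^{-1}(E)$. Then $\Gamma_1(E)$ is a closed orbit of
$H_{p_1}=2\xi\partial_x-V_1'\partial_\xi$, with action
$\cA(E)=\int_{\Gamma_1(E)}\xi\,dx$ and period $\cA'(E)>0$. We call
\emph{Bohr--Sommerfeld points} the small real roots of $\cos(\cA(E)/2h)=0$,
and write $\fB_h(\delta_1)$ for the set of those in $[-\delta_1,\delta_1]$.
Their spacing is of exact order $h$. Finally, set
\[
A_n(y)=\frac1{2\pi}\int_\R\exp\Big(i\int_0^s(y+\tau^2)^nd\tau\Big)ds,\qquad
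v_0=\sqrt{V_1'(0)V_2'(0)},\qquad
q_n=\frac{(V_1-V_2)^{(n)}(0)}{n!\sqrt{v_0}},
\]
\begin{equation}\label{kappa}
k_n(\lambda)=\frac{2\pi\sqrt{v_0}}{|q_n|^{\frac1{2n+1}}}\,
A_n\Big(-\frac{|q_n|^{\frac2{2n+1}}}{v_0}\lambda\Big),\qquad
\kappa_n(\lambda)=\frac{r_0(0)}{v_0}k_n(\lambda).
\end{equation}
Up to a sign, $\kappa_n$ is the coefficient of the same name in \cite{AFH2}.

\begin{theorem}\label{T1}
Under Assumptions \ref{H1} and \ref{H2}, fix $L>0$ and put
$\delta_1=Lh^{\frac2{2n+1}}$ and $\cR=[-\delta_1,\delta_1]+i[-Lh,Lh]$. There
is $C>0$ such that, for all small $h$, there is an injective map
$z_h:\fB_h(2\delta_1)\to\Res(P)$ whose range contains $\Res(P)\cap\cR$ and
which satisfies, with $\lambda=E/h^{\frac2{2n+1}}$,
\begin{gather}
|z_h(E)-E|\le Ch^{\frac{2n+3}{2n+1}},\label{pos}\\
\Big|\im z_h(E)+\frac{\kappa_n(\lambda)^2}{2\cA'(E)}h^{\frac{2n+3}{2n+1}}\Big|
\le Ch^{\frac{2n+4}{2n+1}}.\label{width}
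\end{gather}
In particular, $z_h:\fB_h(\delta_1)\to\Res(P)\cap\cR$ is a bijection whenever
no Bohr--Sommerfeld point lies within $Ch^{\frac{2n+3}{2n+1}}$ of
$\pm\delta_1$.
\end{theorem}

\begin{remark}
A restriction on $h$ at the endpoints is also made in
\cite[Remark 2.1]{AFH2}. The values of $1/h$ excluded here have density zero,
because $\cA(\pm\delta_1)/2h$ has derivative $\cA(0)/2+o(1)$ with respect to
$1/h$. The remainder in \cite[Theorem 1]{AFH2} is
$\ord(h^{(2n+4-\nu)/(2n+1)})$, with $\nu=0$ for $n=1$, $\nu=\frac12$ for
$n=2$ and $\nu=\frac3{4n+3}$ for $n\ge3$. In \eqref{width}, $\nu=0$ for every
$n$.
\end{remark}

\begin{remark}[The leading constant]
The arXiv version of \cite[Theorem 1]{AFH2} has $\cA'(E)$ where \eqref{width}
has $2\cA'(E)$. That formula is correct if $\cA$ is read in it as the half
action $\int\sqrt{E-V_1}\,dx$ of \cite{FMW3}. For the action of the whole
orbit, which is the definition in \cite{AFH2} and here, the proof below shows
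that the factor $2$ is needed. This agrees with the transfer matrix of
\cite[Theorem 2]{AFH2}: a fraction $\kappa_n^2h^{2/(2n+1)}$ of the mass leaves
$\Gamma_1$ in each period $\cA'(E)$, while the mass of a resonant state decays
like $e^{2t\im z/h}$.
\end{remark}

From now on $\ve:=h^{1/(2n+1)}$. Note that $h\le\ve^3$. Theorem \ref{T1} is
reduced in Section \ref{S4} to the following a priori estimate.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $z\in\cR$ and $P^\theta w=zw$, with
$w=(w_1,w_2)$ and $\|w\|_{L^2}=1$. Let $E$ be a Bohr--Sommerfeld point nearest
to $z$, and $\lambda=E/\ve^2$. Then, as $h\to0^+$,
\[
\|w_2\|_{L^2}=\ord(\ve),\qquad z=E+\ord(h\ve^2),\qquad
\im z=-\frac{\kappa_n(\lambda)^2}{2\cA'(E)}h\ve^2+\ord(h\ve^3).
\]
The estimates are uniform in $z$ and $w$. They hold uniformly for
$t\in[0,1]$ if $U$ and $\kappa_n$ are replaced by $tU$ and $t\kappa_n$.
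\end{theorem}

\section{Proof of the estimate for resonant states}\label{S3}

In this section $E=\lambda\ve^2$ is real and $\lambda$ is bounded. The symbol
classes $S^m$ and the Weyl quantization $b^w$ are recalled in (B1). Symbols
may depend on $E$, and they stay bounded in their classes. Unless otherwise
stated, norms and $\ord$-estimates of functions are taken in $L^2$. Inner
products are linear in the first argument. For $f\in H^2(\R)$ put
\[
\|f\|_j=\|f\|+h^{-1}\|(P_j-E)f\|\qquad(j=1,2).
\]
Suppose that $b\in S^0$ vanishes on $\Gamma_j(E)$, and has compact support if
$j=2$. As $dp_j\ne0$ on $\Gamma_j(E)$, we have $b=c\,(p_j-E)$ with
$c\in S^{-2}$. Hence $b^w=c^w(P_j-E)+\ord(h)$, and
\begin{equation}\label{div}
\|b^wf\|\le Ch\|f\|_j .
\end{equation}

\subsection{Amplitudes near the crossing point}
Fix $\eta\in(0,|b_0|)$ such that $V_1',V_2'>0$ on $[-\eta,\eta]$, and let
$V_j^{-1}$ be the local inverses. Fix $\delta>0$ small enough that, for small
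$h$,
\[
X_j(\xi):=V_j^{-1}(E-\xi^2)\in(-\eta/2,\eta/2)\qquad(|\xi|\le4\delta),
\]
and that \eqref{Delta} below holds. Functions of $\xi\in[-4\delta,4\delta]$
are extended to $C_0^\infty(\R)$, keeping real functions real. On
$\Omega=(-\eta,\eta)\times(-4\delta,4\delta)$ we have
\[
p_j-E=V_j(x)-V_j(X_j(\xi))=e_j^2\,\ell_j,\qquad \ell_j:=x-X_j(\xi),
\]
where $e_j$ is smooth and positive, and $e_j^2=V_j'(x)$ on $\{\ell_j=0\}$.
Put $I=(-2\delta,2\delta)$, and choose cutoffs with values in $[0,1]$:
\[
\psi\in C_0^\infty(\Omega),\quad
\psi=1\text{ on }[-\tfrac\eta2,\tfrac\eta2]\times[-3\delta,3\delta];\qquad
\chi=\chi(\xi)\in C_0^\infty(I),\quad\chi=1\text{ on }[-\delta,\delta].
\]
Define a unitary operator $\cF_j$ and the \emph{amplitude} $a_j[f]$ by
\[
\cF_jf(\xi)=\frac{e^{\frac ih\int_0^\xi X_j}}{\sqrt{2\pi h}}
\int_\R e^{-ix\xi/h}f(x)\,dx,\qquad a_j[f]=\cF_j(\psi e_j)^wf .
\]
Then
\[
\cF_j\,\ell_j^w=ih\partial_\xi\cF_j,\qquad \cF_2=e^{i\Phi/h}\cF_1,\qquad
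\text{where }\ \Phi(\xi)=\int_0^\xi(X_2-X_1).
\]
Let $r=r_0(x)-ir_1(x)\xi$ be the principal symbol of $U^*$, and set
\begin{equation}\label{beta}
\beta(\xi)=\frac r{e_1e_2}(X_1(\xi),\xi),\qquad\text{so that}\quad
\beta(0)=\frac{r_0(0)}{v_0}+\ord(\ve^2).
\end{equation}

\begin{lemma}\label{amp}
For $f\in H^2(\R)$ and $b\in C_0^\infty(\Omega)$ we have, in $L^2(I)$,
\begin{align}
\cF_jb^wf&=\frac b{e_j}(X_j(\xi),\xi)\,a_j[f]+\ord(h)\|f\|_j,\label{mult}\\
i\,a_j[f]'&=h^{-1}\cF_j(\psi/e_j)^w(P_j-E)f+\ord(h)\|f\|_j.\label{der}
\end{align}
In particular $\|a_j[f]\|_{H^1(I)}\le C\|f\|_j$ for the ordinary
($h$-independent) Sobolev norm. Moreover, for $f_1,f_2\in H^2(\R)$,
\begin{equation}\label{pair}
\langle U^*f_1,f_2\rangle=\int_I\chi\beta e^{i\Phi/h}\,a_1[f_1]\,
\overline{a_2[f_2]}\,d\xi+\ord(h)\|f_1\|_1\|f_2\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
If $c\in C_0^\infty(\Omega)$ vanishes on the arc
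$\{\ell_j=0,\ |\xi|<3\delta\}$, then
\begin{equation}\label{divloc}
\|\cF_jc^wf\|_{L^2(I)}\le Ch\|f\|_j .
\end{equation}
To see this, apply \eqref{div} to $\tilde\chi(\xi)c$, where
$\tilde\chi\in C_0^\infty(-3\delta,3\delta)$ equals $1$ on $I$. The choice
$c=b-\frac b{e_j}(X_j(\xi),\xi)\,\psi e_j$ gives \eqref{mult}.

The operators $\ell_j^w(\psi e_j)^w$ and $(\psi/e_j)^w(P_j-E)$ have the same
principal symbol. By (B1), their difference is
$\frac h{2i}c^w+\ord(h^2)$, with
\[
c=\{\ell_j,\psi e_j\}-\{\psi/e_j,e_j^2\ell_j\}.
\]
Near the arc $\psi=1$, so there $c=\{\ell_j,e_j\}+\{e_j,\ell_j\}=0$. Thus
\eqref{divloc} gives \eqref{der}.

The symbol $(1-\chi\psi^2)r$ vanishes near $(0,0)$, the only common zero of
$p_1$ and $p_2$, and $p_1$ is elliptic outside a compact set. By a partition
of unity, this symbol equals $c_1(p_1-E)+(p_2-E)c_2$ with $c_1\in S^{-1}$ and
$c_2\in C_0^\infty$. It therefore contributes $\ord(h)\|f_1\|_1\|f_2\|_2$ to
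$\langle U^*f_1,f_2\rangle$. Up to the same error, $\chi\psi^2r$ contributes
\[
\big\langle\chi(hD_x)(\psi r/e_2)^wf_1,(\psi e_2)^wf_2\big\rangle
=\int_I\chi\;\cF_2(\psi r/e_2)^wf_1\;\overline{a_2[f_2]}\,d\xi .
\]
This proves \eqref{pair}, since \eqref{mult} with $j=1$ gives
\begin{equation}\label{src}
\cF_2(\psi r/e_2)^wf_1=\beta e^{i\Phi/h}a_1[f_1]+\ord(h)\|f_1\|_1
\quad\text{in }L^2(I).\qedhere
\end{equation}
\end{proof}

The contact order enters only through the next statement, which is proved in
Appendix \ref{A}.

\begin{proposition}\label{osc}
For every interval $J\subset I$ and every $a\in H^1(I)$,
\begin{equation}\label{osc1}
\Big|\int_Je^{i\Phi/h}a\,d\xi\Big|\le C\ve\|a\|_{H^1(I)}.
\end{equation}
If moreover $J\supset(-\delta,\delta)$ and $a'=g_1+g_2$, then
\begin{equation}\label{osc2}
\int_Je^{i\Phi/h}a\,d\xi=\big(\ve k_n(\lambda)+\ord(\ve^3)\big)a(0)
+\ord\big(\ve^2\|g_1\|_{L^\infty(I)}+\ve\|g_2\|_{L^2(I)}\big).
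\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{T2}}
All constants below depend on $U$ only through upper bounds for its
coefficients and their derivatives, which gives the uniformity in $t$.

We have $z-E=\ord(h)$. By (B1), $w$ is bounded in $H_h^2$, so
$(P_j^\theta-E)w_j=\ord(h)$. By Lemma \ref{char}, the principal symbol
$p_j^\theta$ of $P_j^\theta$ is elliptic outside the compact set $K_j$, where
$K_1=\Gamma_1$ and $K_2=\Gamma_2\cap\{x\ge-M\}$. Dividing by $p_j^\theta-E$,
we obtain
\begin{equation}\label{ell}
b^ww_j=\ord(h)\qquad\text{for each }b\in S^2\text{ vanishing near }K_j .
\end{equation}
Put $u=\chi_0w$, where $\chi_0\in C_0^\infty(-M,M)$ equals $1$ near
$[b_0,\eta]$. There is no distortion on the support of $\chi_0$, and
$[P_1,\chi_0]w_1=\ord(h^2)$ by \eqref{ell}. Hence
\begin{equation}\label{sys}
(P_1-z)u_1=-hUu_2+\ord(h^2),\qquad (P_2-z)u_2=-hU^*u_1+f_0,
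\end{equation}
where $f_0=\ord(h)$ is supported in $\operatorname{supp}\chi_0'$. For
$b\in C_0^\infty(\Omega)$, both $b^wf_0$ and $b^w(u-w)$ are $\ord(h^\infty)$.
By \eqref{sys}, $\|u_j\|_j=\ord(1)$. So the amplitudes $a_j:=a_j[u_j]$ are
bounded in $H^1(I)$, and hence in $L^\infty(I)$. Inserting the second equation
of \eqref{sys} in \eqref{der}, and using \eqref{mult} and \eqref{src}, we get
\begin{equation}\label{ode}
ia_2'=\frac{z-E}h\,\frac{a_2}{V_2'(X_2)}-\beta e^{i\Phi/h}a_1+\ord(h)
\qquad\text{in }L^2(I).
\end{equation}

\medskip\noindent\emph{Step 1: the second component is small.}
For $\sigma\in\{h,\ve\}$, say that $w_2$ is $\ord(\sigma)$ at $\rho\in\R^2$ if
$b^ww_2=\ord(\sigma)$ for some $b\in C_0^\infty$ with $b(\rho)\ne0$. If this
holds at each point of the support of $\tilde b\in C_0^\infty$, then
$\tilde b^ww_2=\ord(\sigma)$, by a partition of unity.

If $c\in C_0^\infty$ is supported away from $\Gamma_1$, the second line of
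$P^\theta w=zw$ and \eqref{ell} for $j=1$ give
$c^w(P_2^\theta-z)w_2=\ord(h^2)$. By (B4) and Lemma \ref{char}, being
$\ord(\sigma)$ therefore propagates forward along the trajectories of
$\re p_2^\theta$, as long as they stay near $K_2$ and avoid $\Gamma_1$.

The incoming branch $K_2\cap\{\xi>0\}$ is reached from points with $x$
slightly less than $-M$, where $w_2$ is $\ord(h)$ by \eqref{ell}. So $w_2$ is
$\ord(h)$ at every point with $\xi>0$, and $a_2=\ord(h)$ in
$L^2(\delta,2\delta)$. Choose $\xi_0\in(\delta,2\delta)$ with
$a_2(\xi_0)=\ord(h)$ and integrate \eqref{ode} from $\xi_0$. By \eqref{osc1},
\[
|a_2(\xi)|\le C\ve+C\Big|\int_{\xi_0}^\xi|a_2|\Big|\qquad(\xi\in I),
\]
and Gronwall's lemma yields
\begin{equation}\label{a2}
\|a_2\|_{L^\infty(I)}=\ord(\ve).
\end{equation}
Thus $(\chi\psi e_2)^ww_2=\ord(\ve)$, so $w_2$ is $\ord(\ve)$ near $(0,0)$.
This propagates along the outgoing branch $K_2\cap\{\xi<0\}$. All of $K_2$ is
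now covered, and \eqref{ell} gives $\|w_2\|=\ord(\ve)$. By (B1) the same bound
holds in $H_h^2$. Using \eqref{ell} and \eqref{sys}, we conclude that
\begin{equation}\label{u1}
\|u_1\|=1+\ord(\ve),\qquad(P_1-z)u_1=\ord(h\ve).
\end{equation}

\medskip\noindent\emph{Step 2: position of the resonance.}
By (B2), $P_1$ has a simple eigenvalue $\mu=E+\ord(h^2)$, and the rest of its
spectrum is at distance at least $h/C$ from $z$. Let $\varphi$ be a normalized
eigenfunction for $\mu$. The spectral theorem and \eqref{u1} give
$u_1=\langle u_1,\varphi\rangle\varphi+\ord(\ve)$, so
$|\langle u_1,\varphi\rangle|=1+\ord(\ve)$. Pairing the first equation of
\eqref{sys} with $\varphi$, we find
\[
(z-\mu)\langle u_1,\varphi\rangle
=h\,\overline{\langle U^*\varphi,u_2\rangle}+\ord(h^2).
\]
Since $\|\varphi\|_1=\ord(1)$, Lemma \ref{amp} shows that
$\alpha:=\chi\beta\,a_1[\varphi]$ is bounded in $H^1(I)$ and that
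\[
\langle U^*\varphi,u_2\rangle=\int_Ie^{i\Phi/h}\alpha\bar a_2\,d\xi+\ord(h).
\]
By \eqref{a2}, $(\alpha\bar a_2)(0)=\ord(\ve)$, and
$\alpha'\bar a_2=\ord(\ve)$ in $L^2(I)$. By \eqref{ode}, $\alpha\bar a_2'$ is
the sum of a uniformly bounded function and a term which is $\ord(h)$ in
$L^2(I)$. So the integral is $\ord(\ve^2)$ by \eqref{osc2}, and
$z=E+\ord(h\ve^2)$.

\medskip\noindent\emph{Step 3: size of the first amplitude.}
We now have $(P_1-E)u_1=\ord(h\ve)$, so \eqref{der} gives $a_1'=\ord(\ve)$ in
$L^2(I)$. For $b=\chi\psi^2e_1^2$ it follows that
\[
\langle b^wu_1,u_1\rangle=\int\chi|a_1|^2d\xi+\ord(h)
=|a_1(0)|^2\int\chi\,d\xi+\ord(\ve).
\]
On $\Gamma_1(E)\cap\Omega$ the flow satisfies $\dot\xi=-e_1^2$, so the time
average of $b$ over $\Gamma_1(E)$ is $m=\cA'(E)^{-1}\int\chi\,d\xi$.
Integrating $b-m$ along this orbit and extending the result, we find
$g\in C_0^\infty(\R^2)$, depending smoothly on $E$, such that $b-m-H_{p_1}g$
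vanishes on $\Gamma_1(E)$. By \eqref{div} and (B1),
\[
\langle b^wu_1,u_1\rangle-m\|u_1\|^2
=\frac ih\big\langle[P_1-E,g^w]u_1,u_1\big\rangle+\ord(h)=\ord(\ve).
\]
Comparing the two formulas, we obtain
\begin{equation}\label{a1}
|a_1(0)|^2=\cA'(E)^{-1}+\ord(\ve).
\end{equation}

\medskip\noindent\emph{Step 4: the width.}
By Step 2, \eqref{a2} and $h\le\ve^3$, equation \eqref{ode} becomes
\begin{equation}\label{ode2}
a_2'=i\beta e^{i\Phi/h}a_1+\ord(\ve^3)\qquad\text{in }L^2(I).
\end{equation}
Pair the first equation of \eqref{sys} with $u_1$ and take imaginary parts.
By \eqref{pair} and \eqref{ode2},
\begin{align*}
\|u_1\|^2\im z&=-h\im\langle U^*u_1,u_2\rangle+\ord(h^2)\\
&=h\re\int\chi\,a_2'\bar a_2\,d\xi+\ord(h\ve^3)
=-\frac h2\int\chi'|a_2|^2d\xi+\ord(h\ve^3).
\end{align*}
By Step 1, the interval $(\delta,2\delta)$ contributes $\ord(h^2)$ to the last
integral. For $\xi\in(-2\delta,-\delta)$, integrate \eqref{ode2} over
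$(\xi,\xi_0)$ and apply \eqref{osc2} to $a=\beta a_1$, with $g_1=\beta'a_1$
and $g_2=\beta a_1'=\ord(\ve)$. In view of \eqref{beta} and \eqref{kappa},
\[
a_2(\xi)=-i\ve\,\kappa_n(\lambda)\,a_1(0)+\ord(\ve^2),
\]
uniformly on that interval. Since $\int_{-2\delta}^{-\delta}\chi'=1$ and
$\kappa_n$ is real, \eqref{u1} and \eqref{a1} give
\[
\im z=-\frac{\kappa_n(\lambda)^2}{2\cA'(E)}h\ve^2+\ord(h\ve^3).
\]
This proves Theorem \ref{T2}.\qed

\section{Counting the resonances}\label{S4}

We prove Theorem \ref{T1}. Fix $c_0\in(0,L)$ such that distinct
Bohr--Sommerfeld points are more than $3c_0h$ apart. For
$E\in\fB_h(2\delta_1)$, let $B_E$ be the disc $|z-E|<c_0h$. Let $P^\theta(t)$
be $P^\theta$ with $tU$ in place of $U$. By Theorem \ref{T2}, applied with
$3L$ in place of $L$, no $P^\theta(t)$ with $0\le t\le1$ has an eigenvalue on
$\partial B_E$ when $h$ is small. By (B3), the projector
\[
\frac1{2\pi i}\oint_{\partial B_E}\big(z-P^\theta(t)\big)^{-1}dz
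\]
is well defined and norm continuous in $t$. Its rank is therefore constant.

We have $P^\theta(0)=P_1^\theta\oplus P_2^\theta$. The operator $P_2^\theta$
has no eigenvalue in $B_E$, since an eigenvector $(0,w_2)$ would contradict
the first estimate of Theorem \ref{T2}. By (B2) and (B3), $P_1^\theta$ has
exactly one, and it is simple. So the rank is $1$, and $B_E$ contains exactly
one resonance of $P$, which we call $z_h(E)$.

The discs are disjoint, so $z_h$ is injective. Theorem \ref{T2} gives
\eqref{pos} and \eqref{width}, and shows that every resonance in $\cR$ lies in
one of the discs. The last assertion of Theorem \ref{T1} follows from
\eqref{pos}.\qed

\appendix

\section{The generalized Airy integral}\label{A}

We prove Proposition \ref{osc}. Put $\Delta=V_2^{-1}-V_1^{-1}$, so that
$\Phi'(\xi)=\Delta(E-\xi^2)$. For $x_j=V_j^{-1}(y)$ we have
$V_2(x_2)-V_2(x_1)=(V_1-V_2)(x_1)$. Hence
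\[
V_2'(0)\Delta(y)=q_n\sqrt{v_0}\,\big(y/V_1'(0)\big)^n+\ord(y^{n+1}).
\]
Now $V_1'(0)^nV_2'(0)=v_0^{n+1}$, because either $n=1$ or $V_1'(0)=V_2'(0)$.
Thus, with a smooth function $\tilde\Delta$ and for $\delta$ small enough,
\begin{equation}\label{Delta}
\Delta(y)=y^n\big(d_n+y\tilde\Delta(y)\big),\quad
|y\tilde\Delta(y)|\le\tfrac12|d_n|\quad(|y|\le5\delta^2),\qquad
d_n:=q_nv_0^{-n-\frac12}.
\end{equation}
For $s\in I/\ve$ and $0\le t\le1$ define
\[
\Psi_t(s)=d_n\int_0^s(\lambda-\tau^2)^nd\tau+t\ve^2R(s),\qquad
R(s)=\int_0^s(\lambda-\tau^2)^{n+1}\tilde\Delta(E-\ve^2\tau^2)\,d\tau .
\]
Then $\Psi_1(s)=\Phi(\ve s)/h$. As $\ve\le C\langle s\rangle^{-1}$ on $I/\ve$,
there is a fixed $s_0\ge1$ such that, uniformly in $t$,
\begin{equation}\label{symb}
|R^{(k)}|\le C_k\langle s\rangle^{2n+3-k},\qquad
|\Psi_t^{(k)}|\le C_k\langle s\rangle^{2n+1-k},\qquad
|\Psi_t'|\ge s^{2n}/C\ \text{ for }|s|\ge s_0 .
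\end{equation}
One integration by parts in $|s|\ge s_0$ gives, for every interval
$J'\subset I/\ve$,
\begin{equation}\label{tail}
\Big|\int_{J'}e^{i\Psi_t}ds\Big|\le
C\langle\operatorname{dist}(0,J')\rangle^{-2n}.
\end{equation}
For $t=0$ this holds for every interval of $\R$. In particular the integral
defining $A_n$ converges. By \eqref{tail}, $e^{i\Phi/h}$ has a primitive on
$I$ which is uniformly $\ord(\ve)$, and \eqref{osc1} follows by integration by
parts.

Now let $J=(\xi_-,\xi_+)\supset(-\delta,\delta)$, and put
$G(\xi)=\int_\xi^{\xi_\pm}e^{i\Phi/h}$ for $\pm\xi>0$. By \eqref{tail},
$|G(\xi)|\le C\ve\langle\xi/\ve\rangle^{-2n}$ on $J$. So $G$ is $\ord(\ve^2)$
in $L^1(J)$ and $\ord(\ve)$ in $L^2(J)$, and
\[
\int_Je^{i\Phi/h}\big(a-a(0)\big)d\xi=\int_JGa'\,d\xi
=\ord\big(\ve^2\|g_1\|_{L^\infty}+\ve\|g_2\|_{L^2}\big).
\]
It remains to show that
$\int_{J/\ve}e^{i\Psi_1}ds=k_n(\lambda)+\ord(\ve^2)$. Set
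$Q(t)=\int\chi(\ve s)e^{i\Psi_t}ds$. The functions $\mathbf 1_J-\chi$ and
$1-\chi$ have bounded variation and vanish on $(-\delta,\delta)$, so
\eqref{tail} gives
\[
\int_{J/\ve}e^{i\Psi_1}ds=Q(1)+\ord(\ve^{2n}),\qquad
\int_\R e^{i\Psi_0}ds=Q(0)+\ord(\ve^{2n}).
\]
Moreover
\[
Q'(t)=i\ve^2\int\chi(\ve s)R(s)e^{i\Psi_t}ds=\ord(\ve^2).
\]
Indeed, the region $|s|\le s_0$ contributes $\ord(1)$ to the integral. In
$|s|\ge s_0$, by \eqref{symb}, each integration by parts produces bounded
boundary terms and gains a factor $|s|^{-2n-1}$. After three of them the
integrand is $\ord(|s|^{-4n})$.

Finally, $\Psi_0$ is odd, so $\int_\R e^{i\Psi_0}ds$ is real and is unchanged
if $\Psi_0$ is replaced by $-\Psi_0$. Rescaling $s$ gives
\[
\int_\R e^{i\Psi_0}ds=2\pi|d_n|^{-\frac1{2n+1}}
A_n\big(-|d_n|^{\frac2{2n+1}}\lambda\big)=k_n(\lambda),
\]
because $|d_n|^{\frac1{2n+1}}=|q_n|^{\frac1{2n+1}}/\sqrt{v_0}$. This proves
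\eqref{osc2}.\qed

\section{Standard semiclassical facts}\label{B}

The four results quoted here make no reference to a crossing.

\medskip\noindent\textbf{(B1) Symbolic calculus} \cite[Chapter 4]{Zw}.
Let $S^m$ be the class of smooth $b(x,\xi)$ which are
$\ord(\langle\xi\rangle^m)$ together with all their derivatives, and let
$H_h^s$ have the norm $\|\langle hD_x\rangle^sf\|$. For $b\in S^m$, the Weyl
quantization $b^w:H_h^{s+m}\to H_h^s$ is bounded uniformly in $h$. For
$c\in S^{m'}$,
\[
b^wc^w=(bc)^w+\frac h{2i}\{b,c\}^w+h^2d^w,\qquad
\{b,c\}=\partial_\xi b\,\partial_xc-\partial_xb\,\partial_\xi c,
\]
with $d$ bounded in $S^{m+m'}$. For $b=x$ this holds with $d=0$. If $b$ and
$c$ have disjoint supports, one of them compact, then $b^wc^w=\ord(h^\infty)$.
Ellipticity for large $\xi$ gives $\|f\|_{H_h^2}\le C(\|f\|+\|Tf\|)$ for
$T=P_j$, $P_j^\theta$ or $P^\theta$.

\medskip\noindent\textbf{(B2) Bohr--Sommerfeld rule} \cite{Ya,ILR}.
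For small $h$, the spectrum of $P_1$ in a fixed neighborhood of $0$ consists
of simple eigenvalues. Each lies within $\ord(h^2)$ of a Bohr--Sommerfeld
point, and each Bohr--Sommerfeld point near $0$ has exactly one eigenvalue
within that distance.

\medskip\noindent\textbf{(B3) Analytic distortion} \cite{AC,Hu,HM}.
For small $\theta>0$, small $h$, and $z$ in a fixed neighborhood of $0$, the
operator $P^\theta-z:H^2\to L^2$ is Fredholm of index $0$. Its eigenvalues
there do not depend on the choice of distortion, and they are the resonances.
The same holds with $tU$ in place of $U$. Since $0$ lies below the essential
spectrum of $P_1$, the eigenvalues of $P_1^\theta$ near $0$ are those of
$P_1$, with the same algebraic multiplicities.

\medskip\noindent\textbf{(B4) Propagation estimate} \cite[Theorem E.47]{DZ}.
Let $p_j^\theta=\zeta'(x)^{-2}\xi^2+V_j(\zeta(x))$. Let $\gamma$ be a compact
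segment of a trajectory of $H_{\re p_2^\theta}$, running forward from $\rho$
to $\tilde\rho$, and suppose that $\im p_2^\theta\le0$ near $\gamma$. Let
$b,c\in C_0^\infty(\R^2)$, with $b(\rho)\ne0$ and $c\ne0$ on $\gamma$. Then
there is $\tilde b\in C_0^\infty(\R^2)$ with $\tilde b(\tilde\rho)\ne0$ such
that
\[
\|\tilde b^wf\|\le C\big(\|b^wf\|+h^{-1}\|c^w(P_2^\theta-z)f\|+h\|f\|\big)
\qquad(f\in H^2(\R)).
\]
This is uniform for $|\re z|\le1$ and $|\im z|\le Lh$, since $\re z$ changes
neither the flow nor the sign condition, and $\im z$ is of lower order.

\medskip
We end by checking the properties of the distortion \eqref{dist} used in
Section \ref{S3}.

\begin{lemma}\label{char}
Let $\theta>0$ be small and $M>|b_0|$ large. Then the zero set of $p_1^\theta$
is $K_1=\Gamma_1$, and that of $p_2^\theta$ is $K_2=\Gamma_2\cap\{x\ge-M\}$.
Outside a compact set $|p_j^\theta|\ge\langle\xi\rangle^2/C$, and
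$\im p_2^\theta\le0$ near $K_2$.
\end{lemma}

\begin{proof}
For $|x|\le M$ we have $p_j^\theta=p_j$. The function $F'$ is bounded
independently of $M$, and $F'(x)\ge\omega(x/M)$. So $|F|\le|x|F'$, and $F'>0$
for $|x|>M$. Fix $\theta<\delta_0/2$ with $\theta F'\le1/2$. Then
\[
\tfrac13\le\re\zeta'^{-2}\le1,\qquad\im\zeta'^{-2}\le-\theta F'.
\]
For $\pm x\ge M$, Cauchy's estimate for $V_j-V_j^\pm$ shows that
$V_j'=o(1)/|x|$ on the segment from $x$ to $\zeta(x)$, where $o(1)$ refers to
$M\to\infty$. Hence $V_j(\zeta)=V_j^\pm+o(1)$ and
$|\im V_j(\zeta)|\le o(1)\,\theta F'$.

The limits $V_1^\pm$ and $V_2^+$ are positive. So
$\re p_j^\theta\ge\langle\xi\rangle^2/C$ for $|x|\ge M$, except when $j=2$ and
$x\le-M$. In that case $V_2^-<0$, and
\[
\re p_2^\theta\le-\tfrac14|V_2^-|\ \text{ if }\xi^2\le\tfrac12|V_2^-|,\qquad
\im p_2^\theta\le-\tfrac12\theta F'\xi^2\ \text{ if }\xi^2\ge\tfrac12|V_2^-|.
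\]
The first inequality also shows that $\xi^2>\frac12|V_2^-|$ at the two
endpoints of $K_2$. Since $F'=1$ for $x\le-2M$, all the assertions follow.
\end{proof}

\end{document}
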